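\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Polyharmonic cubature formulas beyond the summability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kounchev and Render attached to a pseudo-positive measure $\mu$ a pseudo-positive measure which has $s$ nodes in each Laplace--Fourier component and agrees with $\mu$ on the polynomials annihilated by $\Delta^{2s}$. Their theorem assumes that the masses of the components are summable. We study what happens without this assumption. First, the whole conclusion persists if the mass of a component of degree $k$ is replaced by the largest mass which it gives to an interval of logarithmic length $1/k$. For atomless components in the plane, and for square integrable densities in any dimension, the resulting condition is the weakest sufficient one that passes to smaller measures. Secondly, \emph{every} finite signed measure on a ball or annulus has a cubature measure of the same exactness with $2s+1$ nodes per component, and these cubatures converge on smooth functions. Finally, the last result is best possible: $2s$ nodes do not suffice even for pseudo-positive measures, and no bounded number of nodes suffices if the cubature has to remain pseudo-positive.
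\end{abstract}

\section{Introduction}

The Gau\ss--Jacobi quadrature replaces a non-negative measure on an interval by one with $s$ atoms and the same first $2s$ moments. It asks nothing of the measure but positivity. One way to carry this over to $\mathbb{R}^d$ is to require exactness on polyharmonic functions. Bojanov and Dimitrov \cite{BD} obtained such a formula for the ball from $s$ integrals over concentric spheres. Kounchev and Render \cite{KR05} treated measures without rotational symmetry by applying a separate quadrature to each spherical harmonic. The infinitely many quadratures must then add up to a finite measure, and for this they imposed a summability condition. Our purpose is to find out how far that condition can be relaxed, and what its complete removal costs.

Let us fix the setting. Let $d\geq2$ and let $Y_{k,l}$, $l=1,\dots,a_k$, be a basis of the real homogeneous harmonic polynomials of degree $k$, orthonormal in $L^2(\mathbb{S}^{d-1})$. Unless stated otherwise, measures on $\mathbb{R}^d$ are finite, signed and compactly supported, and $\|\mu\|$ is the total variation. The \emph{components} $\mu_{k,l}$ of $\mu$ are the measures on $[0,\infty)$ given by
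\[
\int h(r)\,d\mu_{k,l}(r)=\int h(|x|)\,Y_{k,l}(x)\,d\mu(x),
\]
and $\mu$ is \emph{pseudo-positive} if all of them are non-negative. The components determine $\mu$, because the polynomials $|x|^{2j}Y_{k,l}(x)$ span all polynomials. We write $\widetilde\mu_{k,l}=r^{-k}\mu_{k,l}$; for $k\geq1$ this is a finite measure on $(0,\infty)$.

We call $\nu$ a \emph{$(p,N)$-cubature} for $\mu$ if every $\nu_{k,l}$ is supported in at most $N$ points, the \emph{nodes}, and $\int P\,d\nu=\int P\,d\mu$ for all polynomials with $\Delta^pP=0$. By the Almansi expansion the second requirement means
\begin{equation}
\int r^{k+2j}\,d\widetilde\nu_{k,l}=\int r^{k+2j}\,d\widetilde\mu_{k,l}\qquad\text{for all }k,l\text{ and }0\leq j<p. \label{exact}
\end{equation}
The main theorem of \cite{KR05} says that a pseudo-positive measure $\mu$ on the annulus $A_{\rho,R}=\{\rho\leq|x|\leq R\}$, $0\le\rho<R$, which satisfies
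\begin{equation}
\sum_{k,l}\|\widetilde\mu_{k,l}\|<\infty \label{summ}
\end{equation}
has for each $s$ a unique pseudo-positive $(2s,s)$-cubature on $A_{\rho,R}$, the \emph{polyharmonic Gau\ss--Jacobi measure}.

Whether summability can be weakened is asked, for the related moment problem, in \cite{KR05} and again in \cite{KR10}. Later work has supplied error estimates \cite{KR12a,RK13}, interpolatory formulas \cite{KR12b}, and discrete formulas for components of constant but arbitrary sign \cite{KR15}. It is also proposed in \cite{KR12a} to handle a signed measure as a difference of two pseudo-positive ones. As far as we know, summability has remained the hypothesis under which the Gau\ss--Jacobi formula is shown to be a finite measure.

Our first result keeps the conclusion and weakens the hypothesis. For a non-negative measure $m$ on $(0,\infty)$ and $k>0$ consider the concentration function
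\[
Q_k(m):=\sup_{b>0}\,m\big([e^{-1/k}b,\,b]\big).
\]
In Theorem \ref{TGauss} we replace (\ref{summ}) by the \emph{concentration condition}
\begin{equation}
\Gamma(\mu):=\sum_{k\geq1}\sum_{l=1}^{a_k}\|Y_{k,l}\|_{L^1(\mathbb{S}^{d-1})}\,Q_k(\widetilde\mu_{k,l})<\infty. \label{conc}
\end{equation}
It follows from (\ref{summ}), since the norms $\|Y_{k,l}\|_{L^1}$ are bounded, and it gains a factor $1/k$ when the components are evenly spread in $r$. The reason for the gain is simple. The proof in \cite{KR05} uses Chebyshev's extremal property, by which the quadrature does not increase $\|\widetilde\mu_{k,l}\|$. We show that the mass of the quadrature is in fact controlled by what $\widetilde\mu_{k,l}$ places on a single short interval. Theorem \ref{TConverse} is a converse.

It is natural to hope that no condition at all is needed. This is false, as the Poisson kernel on the disc shows (Example \ref{EPoisson}). The right question is therefore how many nodes an arbitrary measure requires, and the answer is \emph{exactly} $2s+1$. Theorem \ref{TAll} gives a $(2s,2s+1)$-cubature on $A_{\rho,R}$ for every signed measure on $A_{\rho,R}$, with neither summability nor pseudo-positivity assumed. The main idea is to let many harmonics share their nodes, so that cancellation between them survives, and to exchange the nodes one at a time as the degree grows. For the standard basis, Theorem \ref{TNodes} shows that $2s$ nodes are not enough even for pseudo-positive $\mu$, and Theorem \ref{TPos} shows that pseudo-positivity of the cubature cannot be saved by any bounded number of nodes.

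The paper is arranged as follows. Section \ref{SGauss} deals with the concentration condition and Section \ref{SAll} with arbitrary measures. The two impossibility results are proved in Sections \ref{SNodes} and \ref{SPos}. Section \ref{SEx} contains examples, and Section \ref{SFinal} lists what we leave open.

We close with some notation. We write $B_R=A_{0,R}$ and $x=r\theta$ with $\theta\in\mathbb{S}^{d-1}$. For a measure $\tau$ on $[0,\infty)$ and a function or measure $g$ on the sphere, $\tau\otimes g$ is the image of their product under $(r,\theta)\mapsto r\theta$. The zonal kernel is $Z_k(\theta,\theta')=\sum_lY_{k,l}(\theta)Y_{k,l}(\theta')$. On $\mathbb{T}=\mathbb{R}/2\pi\mathbb{Z}$ we put $\widehat\alpha(j)=\int e^{-ij\varphi}d\alpha$, and $M(\mathbb{T})$ is the convolution algebra of complex measures.

\section{Polyharmonic Gau\ss--Jacobi cubatures under a concentration condition}\label{SGauss}

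We begin with a multiplicative version of the Boole--Loomis estimate for logarithmic derivatives; for the usual additive version see \cite[Section 5.6]{BE}.

\begin{lemma}\label{LBoole}
Let $P\not\equiv0$ be a real polynomial of degree $n$ and let $\lambda>0$. Then the set $E=\{t>0:P(t)\neq0,\ tP'(t)/P(t)<-\lambda\}$ satisfies $\int_Edt/t\leq2n/\lambda$.
\end{lemma}

\begin{proof}
Replace the zeros of $P$ in the upper half-plane by their conjugates, call the resulting points $z_1,\dots,z_n$, and put $F(z)=\lambda/z+\sum_j(z-z_j)^{-1}$. On the real axis $\operatorname{Re}F=\lambda/t+P'/P$, and in the upper half-plane $-\pi<\arg F<0$. Hence $H=\log z+\log F$ is holomorphic there, with real limits $H(\infty)=\log(\lambda+n)$ and $H(0)\geq\log\lambda$. Its boundary singularities are logarithmic. Cauchy's theorem for $H(z)/z$ on half-annuli gives
\[
\int_{\mathbb{R}}\frac{\operatorname{Im}H(t)}{t}\,dt=-\pi\big(H(\infty)-H(0)\big)\geq-\pi\log(1+n/\lambda).
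\]
Now $\operatorname{Im}H\in[0,\pi]$ for $t<0$ and $\operatorname{Im}H\in[-\pi,0]$ for $t>0$, so the integrand is non-positive. On $E$ we have $\operatorname{Re}F<0$, so there it is at most $-\pi/(2t)$.
\end{proof}

Let $m$ be a finite non-negative measure on $(0,\infty)$ with finite moments, and let $k>0$. The Gau\ss--Jacobi quadrature for $r^km$ in the variable $t=r^2$ yields a non-negative measure $\tau=G_{s,k}(m)$ with at most $s$ atoms such that
\[
\int r^{k+2j}d\tau=\int r^{k+2j}dm\qquad\text{for }0\leq j<2s.
\]
Its atoms lie in every interval which carries $m$. No other signed measure with at most $s$ atoms has these moments, by Vandermonde's determinant applied to the difference. The same is true for $k=0$ on $[0,\infty)$. The next estimate is the key to this section.

\begin{proposition}\label{PMass}
For $k>0$ we have $\|G_{s,k}(m)\|\leq\min\{\|m\|,\ 11s\,Q_k(m)\}$.
\end{proposition}

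\begin{proof}
Put $\tau=G_{s,k}(m)$, $Q=Q_k(m)$ and $\alpha=k/2$. If $m$ is supported in at most $s$ points, then $\tau=m$ and $\|m\|\leq sQ$. Otherwise regard $m$ and $\tau$ as measures in $t=r^2$. Let $P$, of degree at most $2s-1$, interpolate $t^{-\alpha}$ and its derivative at the $s$ nodes. Since $(t^{-\alpha})^{(2s)}>0$, the remainder formula gives $P\leq t^{-\alpha}$ on $(0,\infty)$. Thus $f=t^\alpha P\leq1$, with equality at the nodes, and
\[
\|\tau\|=\int f\,d\tau=\int f\,dm\leq\|m\|.
\]
So far this is the classical argument.

For $0<y<1$ the function $f-y$ has at most $2s$ positive zeros, counted with multiplicity, by Descartes' rule. As $f(0)=0$, the set $\{f>y\}$ consists of at most $s$ intervals. An interval $I$ has mass at most $Q(1+\alpha\int_Idt/t)$. Integrating over $y$ we obtain
\begin{equation}
\|\tau\|\leq Q\Big(s+\alpha\int_{\{f>0\}}f\,\frac{dt}{t}\Big). \label{layer}
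\end{equation}
Take $E$ from Lemma \ref{LBoole} with $\lambda=\alpha/2$. Since $f\leq1$, the set $E$ contributes at most $4(2s-1)$ to the bracket. On $\{f>0\}\setminus E$ we have $tf'=f\cdot(\alpha+tP'/P)\geq\alpha f/2$. This part therefore contributes at most $2\int_{\{f>0\}}\max(f',0)\,dt$, which is at most $2s$ because $f$ crosses each level upwards at most $s$ times. Altogether the bracket in (\ref{layer}) is less than $11s$.
\end{proof}

The linear growth in $s$ cannot be improved, as $s$ equal and well separated atoms show.

\begin{theorem}\label{TGauss}
Let $0\leq\rho<R<\infty$ and let $\mu$ be a pseudo-positive measure on $A_{\rho,R}$ with $\Gamma(\mu)<\infty$. Then for every $s\geq1$ the measure $\mu$ has exactly one $(2s,s)$-cubature $\sigma^{(s)}$. It is pseudo-positive, it is supported in $A_{\rho,R}$, and
\[
\|\sigma^{(s)}\|\leq\|\mu\|+11s\,\Gamma(\mu).
\]
\end{theorem}

\begin{proof}
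By (\ref{exact}), a measure $\sigma$ is a $(2s,s)$-cubature if and only if $\widetilde\sigma_{k,l}$ equals $\tau_{k,l}:=G_{s,k}(\widetilde\mu_{k,l})$ for all $k,l$. This gives uniqueness. For existence put
\begin{equation}
\sigma^{(s)}:=\sum_{k,l}\tau_{k,l}\otimes Y_{k,l}. \label{series}
\end{equation}
The term with $k=0$ has norm $|\mu(\mathbb{R}^d)|$. The other terms have norm $\|\tau_{k,l}\|\,\|Y_{k,l}\|_{L^1}$, so by Proposition \ref{PMass} the series converges in norm and obeys the stated bound. By orthonormality its components are the non-negative measures $r^k\tau_{k,l}$.
\end{proof}

\begin{remark}
For unbounded support, the introduction of \cite{KR05} requires (\ref{summ}) for $r^N\widetilde\mu_{k,l}$ for all $N\geq0$. It suffices to require (\ref{conc}) for these measures. Indeed $r^N\tau_{k,l}=G_{s,k-N}(r^N\widetilde\mu_{k,l})$ has mass at most $22s\,Q_k(r^N\widetilde\mu_{k,l})$ for $k>2N$, so (\ref{series}) defines a measure with finite moments.
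\end{remark}

\begin{corollary}
Under the assumptions of Theorem \ref{TGauss}, $\int f\,d\sigma^{(s)}\to\int f\,d\mu$ as $s\to\infty$ for every Lipschitz function $f$.
\end{corollary}

\begin{proof}
The two bounds in Proposition \ref{PMass} and dominated convergence give $\|\sigma^{(s)}\|=o(s)$. By Jackson's theorem $f$ is within $O(1/s)$ on $B_R$ of a polynomial of degree at most $4s-1$, and such a polynomial is integrated exactly.
\end{proof}

Both (\ref{summ}) and (\ref{conc}) are preserved when the components are made smaller. We now show that, in the two situations below, (\ref{conc}) is the weakest sufficient condition with this property.

\begin{theorem}\label{TConverse}
Let $\mu$ be pseudo-positive, with atomless components and $\Gamma(\mu)=\infty$. Assume that $d=2$ or that $\mu$ has a square integrable density. Then there is a measure $\mu'$ with $0\leq\mu'_{k,l}\leq\mu_{k,l}$ for all $k,l$ which has no $(2s,s)$-cubature for any $s$.
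\end{theorem}

\begin{proof}
1. For each index with $k\geq1$ and $\mu_{k,l}\neq0$ choose $I_{k,l}=[e^{-1/k}b,b]$ with $\widetilde\mu_{k,l}(I_{k,l})\geq Q_k(\widetilde\mu_{k,l})/2$. Split it into two intervals $I',I''$ of positive mass, and put $h_{k,l}=1_{I'}+\varepsilon1_{I''}$ with $\varepsilon\in[1/2,1]$.

The $s$-th orthogonal polynomial of $h_{k,l}\mu_{k,l}$ in $t=r^2$, written as a determinant of moments, is a polynomial in $\varepsilon$. Its constant coefficient and its coefficient of $\varepsilon^s$ are the orthogonal polynomials belonging to $I'$ and $I''$, and these have no common zero. Hence a given radius is a node of order $s$ for only finitely many $\varepsilon$. Choosing $\varepsilon$ for one index after another, and avoiding countably many values each time, we arrange that different indices never share a node.

2. We define $\mu'$ by $\mu'_{k,l}=c_{k,l}h_{k,l}\mu_{k,l}$ for these indices and $\mu'_{k,l}=0$ for the others. The constants $c_{k,l}\in[0,1]$ are to be chosen so that $\mu'$ is a finite measure and
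\begin{equation}
\sum_{k,l}\|Y_{k,l}\|_{L^1}\|\widetilde{\mu'}_{k,l}\|=\infty. \label{div}
\end{equation}
For a square integrable density take $c_{k,l}=1$; by Parseval's identity $\mu'$ has such a density too.

For $d=2$ let $\lambda$ be the image of $|\mu|$ under $x\mapsto|x|$. Here $\|Y_{k,l}\|_{L^1}$ is constant for $k\geq1$, and $\widetilde\mu_{k,l}=g_{k,l}\lambda$ with $0\leq g_{k,l}\leq1$. Choose disjoint finite index sets $J_n$ with $S_n:=\sum_{J_n}\widetilde\mu_{k,l}(I_{k,l})\geq4^n$. Put $c_{k,l}=1/S_n$ on $J_n$ and $c_{k,l}=0$ elsewhere. Then (\ref{div}) holds, while the part of $\mu'$ belonging to $J_n$ has norm at most
\[
\frac{\sqrt{2\pi}}{S_n}\int\Big(\sum_{J_n}h_{k,l}^2g_{k,l}^2\Big)^{1/2}d\lambda\leq\frac{\sqrt{2\pi\|\mu\|S_n}}{S_n}\leq2^{-n}\sqrt{2\pi\|\mu\|}.
\]

3. Suppose that $\sigma$ is a $(2s,s)$-cubature for $\mu'$. Then $\widetilde\sigma_{k,l}=G_{s,k}(\widetilde{\mu'}_{k,l})$ is carried by $I_{k,l}$, so (\ref{exact}) with $j=0$ gives $\|\widetilde\sigma_{k,l}\|\geq e^{-1}\|\widetilde{\mu'}_{k,l}\|$. On the sphere through a node $r$ of index $(k,l)$, all other Laplace--Fourier coefficients of $\sigma$ vanish. So $\sigma$ equals $\widetilde\sigma_{k,l}(\{r\})\,\delta_r\otimes Y_{k,l}$ there. Summing over these disjoint spheres, (\ref{div}) gives $\|\sigma\|=\infty$, a contradiction.
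\end{proof}

\section{Polyharmonic cubatures for arbitrary signed measures}\label{SAll}

We now drop every assumption on the measure. The case $p=2s$ of the next theorem has the same exactness as the Gau\ss--Jacobi measure.

\begin{theorem}\label{TAll}
Let $0\leq\rho<R<\infty$ and $p\geq2$. Every signed measure $\mu$ on $A_{\rho,R}$ has a $(p,p+1)$-cubature $\nu^{(p)}$ supported in $A_{\rho,R}$. It depends linearly on $\mu$, the nodes for degree $k$ can be chosen independently of $\mu$, of $l$ and of the basis, and
\[
\|\nu^{(p)}\|\leq Cp^{6d+8}\|\mu\|,\qquad C=C(d,\rho/R).
\]
In particular $\int f\,d\nu^{(p)}\to\int f\,d\mu$ as $p\to\infty$ for all $f\in C^{6d+9}(\mathbb{R}^d)$.
\end{theorem}

We need two lemmas. The first is a standard multiplier estimate.

\begin{lemma}\label{LMult}
If $N\geq1$ and $a\in C^d[0,\infty)$ vanishes on $[2N,\infty)$, then
\[
\int_{\mathbb{S}^{d-1}}\Big|\sum_ka(k)Z_k(\theta,\theta')\Big|\,d\theta'\leq C_dN^d\|a^{(d)}\|_\infty.
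\]
\end{lemma}

\begin{proof}
By Kogbetliantz's theorem \cite[Section 2.4]{DX}, the Ces\`aro sums $S_k=\sum_{j\leq k}\binom{k-j+d-1}{d-1}Z_j$ are non-negative. Their integral is $\binom{k+d-1}{d-1}$. After $d$ summations by parts our kernel becomes $\sum_{k<2N}b_kS_k$, where $b_k$ is a $d$-th difference of $a$, so that $|b_k|\leq\|a^{(d)}\|_\infty$.
\end{proof}

The second provides a pattern of nodes which tolerates small displacements. It consists of weighted Fekete points, which we locate by Stieltjes' equilibrium equations. Put $n=p-1$ and
\[
\Lambda(\xi)=\min\{p^2\xi,\ 1,\ e^{2p^2-\xi/2}\}.
\]

\begin{lemma}\label{LNodes}
There are $0<\xi_1<\dots<\xi_n\leq p^2/2$ with the following property. If $|y_j-\xi_j|\leq p^{-3}$ for all $j$, then $0<y_1<\dots<y_n\leq p^2$, and the functions
\[
\ell_j(\xi)=\frac{\xi e^{-\xi}}{y_je^{-y_j}}\prod_{i\neq j}\frac{\xi-y_i}{y_j-y_i}
\]
satisfy $|\ell_j(\xi)|\leq C\Lambda(\xi)$ for $\xi\geq0$, with an absolute constant $C$.
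\end{lemma}

\begin{proof}
Put $\xi_0=0$ and let $(\xi_1,\dots,\xi_n)$ maximize $D=\prod_je^{-\xi_j}\prod_{0\leq i<j\leq n}|\xi_j-\xi_i|$ on $[0,\infty)^n$. Then
\[
\sum_{0\leq i\leq n,\ i\neq j}\frac1{\xi_j-\xi_i}=1\qquad(1\leq j\leq n).
\]
Multiplying by $\xi_j$ and summing gives $\sum\xi_j=p(p-1)/2$. Summing over $j>m$ gives $\sum_{i\leq m<j}(\xi_j-\xi_i)^{-1}=n-m$, whence $\xi_{m+1}-\xi_m>1/p$ for $0\leq m<n$.

Passing to the $y_j$ therefore multiplies each of the $p(p-1)/2$ differences by at least $1-2p^{-2}$. So $D(y)\geq c\max D$ with an absolute $c>0$, and $y_1\geq1/(2p)$. Since $|\ell_j(\xi)|$ is the factor by which $D(y)$ changes when $y_j$ is replaced by $\xi$, we get $|\ell_j|\leq1/c$.

For $\xi\leq\xi^*:=1/(2p^2)$ the product formula gives
\[
|\ell_j(\xi)/\ell_j(\xi^*)|\leq(\xi/\xi^*)\,e^{\xi^*}(1-1/p)^{-n}\leq Cp^2\xi.
\]
For $\xi\geq4p^2$ the derivative of $\log|\ell_j|$ is at most $-1+n/(\xi-p^2)\leq-1/2$. The three bounds follow.
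\end{proof}

\begin{proof}[Proof of Theorem \ref{TAll}]
Let $R=1$; constants depend only on $d$ and $\rho$. Put $K=Ap^6$ with an integer $A\geq(1-\rho^2)^{-1}$. We first construct a measure $\nu'$ with at most $p$ nodes in each degree which is exact on the polynomials
\begin{equation}
P(x)=g(|x|^2)Y_{k,l}(x),\qquad\deg g\leq n,\quad g(1)=0. \label{vanish}
\end{equation}
It will be a sum of measures of the form
\begin{equation}
\nu[r',a]:=\delta_{r'}\otimes\int\sum_ka(k,|x|)\,Z_k\big(x/|x|,\,\cdot\,\big)\,d\mu(x), \label{piece}
\end{equation}
where the sum is finite and $a(k,0)=0$ for $k\geq1$. For such a measure the component $\widetilde\nu_{k,l}$ is $\delta_{r'}\int a(k,r)\,d\widetilde\mu_{k,l}(r)$. Its norm is at most $\|\mu\|$ times the supremum over $x\in A_{\rho,1}$ of the $L^1$ norm of the kernel.

1. \emph{Degrees $k\leq K$.} In the $n$-dimensional space of functions $r^kg(r^2)$, with $g$ as in (\ref{vanish}), choose $r_1,\dots,r_n\in[\rho,1]$ maximizing the modulus of the interpolation determinant. By Cramer's rule the cardinal functions $\phi_j$ satisfy $|\phi_j|\leq1$ on $[\rho,1]$. Use the measures $\nu[r_j,a]$ with $a(k,r)=\phi_j(r)$ and $a=0$ in all other degrees. Their sum is exact on (\ref{vanish}) for this $k$. Since $\|Z_k(\theta,\cdot)\|_{L^1}\leq\sqrt{a_k}$, all these measures together have norm at most $CpK^d\|\mu\|$.

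2. \emph{Degrees $k>K$.} Put $K_m=K(1+1/K)^m$ for $m\in\mathbb{Z}$. Take a smooth $\psi$ vanishing outside $(-1,1)$ with $\sum_m\psi(v-m)=1$, and let
\[
\psi_m(k)=\psi\Big(\frac{\log(k/K_m)}{\log(1+1/K)}\Big),\qquad m\geq1.
\]
Then $\psi_m$ vanishes outside $(K_{m-1},K_{m+1})$, and $k^i|\psi_m^{(i)}(k)|\leq CK^i$ for $i\leq d$. Moreover $\sum_{m\geq1}\psi_m(k)$ equals $0$ for $k\leq K$ and $1$ for $k\geq K_1=K+1$.

For $1\leq j\leq n$ let $m(j)$ be the largest integer $\leq m$ congruent to $j$ modulo $n$, and define
\[
r_{m,j}^2=1-2\xi_j/K_{m(j)}.
\]
Thus \emph{exactly one radius changes when $m$ increases by one}. For real $k\in[K_{m-1},K_{m+1}]$ the numbers $y_j=k(1-r_{m,j}^2)/2=\xi_jk/K_{m(j)}$ satisfy $|y_j-\xi_j|\leq(p^2/2)(2p/K)\leq p^{-3}$, so Lemma \ref{LNodes} applies to them. In particular the radii $r_{m,1},\dots,r_{m,n}$ are distinct, and $1-r_{m,j}^2\leq2p^2/K\leq\min\{1/2,1-\rho^2\}$.

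Let $L_{m,j}$ be the polynomial of degree $n$ which is $1$ at $r_{m,j}^2$ and vanishes at $1$ and at $r_{m,i}^2$ for $i\neq j$. We use the measures $\nu[r_{m,j},a_{m,j}]$ with
\[
a_{m,j}(k,r)=\psi_m(k)\,(r/r_{m,j})^k\,L_{m,j}(r^2).
\]
By Lagrange's formula their sum over $j$ integrates (\ref{vanish}) to $\psi_m(k)\int P\,d\mu$. A given $k$ meets at most two consecutive $m$, and so uses at most $n+1=p$ radii.

3. \emph{The norm.} Fix $0<r<1$; for $r=0$ and $r=1$ the kernels of step 2 vanish. For $k\in[K_{m-1},K_{m+1}]$ put
\[
\xi=k(1-r^2)/2,\qquad z=k\log(1/r)\geq\xi,\qquad z_j=k\log(1/r_{m,j}).
\]
Then $z_j\leq y_j+2y_j^2/k\leq y_j+1$, and
\[
b(k):=(r/r_{m,j})^kL_{m,j}(r^2)=e^{z_j-y_j}\,e^{\xi-z}\,\ell_j(\xi).
\]
The function $b$ is an exponential in $k$, so $k^ib^{(i)}(k)=(z_j-z)^ib(k)$. Hence, for $i\leq d$,
\[
k^i|b^{(i)}(k)|\leq C(p^2+z)^ie^{\xi-z}\Lambda(\xi)\leq C(p^2+\xi)^i\Lambda(\xi).
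\]
By Leibniz's rule and Lemma \ref{LMult} with $N=K_m$, the kernel of $\nu[r_{m,j},a_{m,j}]$ has $L^1$ norm at most
\[
C\sup\{(K+\xi)^d\Lambda(\xi):X_m/2\leq\xi\leq2X_m\},\qquad X_m=K_m(1-r^2)/2.
\]
Each interval $[2^i,2^{i+1}]$ contains at most $2K$ of the $X_m$. The sum over $m$ and $j$ is therefore at most
\[
CpK\sum_{i\in\mathbb{Z}}(K+2^i)^d\min\{p^22^i,\,1,\,e^{2p^2-2^i/4}\}\leq CpK^{d+1}\log(2p)\leq Cp^{6d+8},
\]
uniformly in $r$. So the sum $\nu'$ of all the measures from steps 1 and 2 converges in norm, and $\|\nu'\|\leq Cp^{6d+8}\|\mu\|$.

4. \emph{The last node.} Let $\nu''$ be the balayage of $\mu-\nu'$ onto the unit sphere, that is, $\int f\,d\nu''=\int Hf\,d(\mu-\nu')$ where $Hf$ is the Poisson extension of $f|_{\mathbb{S}^{d-1}}$. Then $\|\nu''\|\leq\|\mu-\nu'\|$. The measure $\nu^{(p)}=\nu'+\nu''$ is exact on harmonic polynomials. It is still exact on (\ref{vanish}), because these polynomials vanish on the sphere. This gives (\ref{exact}), with the one additional node $r=1$.

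Finally, $\nu^{(p)}$ is exact on polynomials of degree at most $2p-1$. By Jackson's theorem these approximate $f\in C^{6d+9}$ on $B_1$ within $O(p^{-6d-9})$, and the convergence follows.
\end{proof}

\section{Optimality of the number of nodes}\label{SNodes}

The lower bounds depend on the basis. We call a basis \emph{standard} if it contains a positive multiple of $\operatorname{Re}(x_1+ix_2)^k$ for each $k\geq0$, and if each member restricts to the circle $(\cos\varphi,\sin\varphi,0,\dots,0)$ either as $c\cos j\varphi$ with $c\geq0$ or as $c\sin j\varphi$. For $d=2$ this is the trigonometric basis. For $d\geq3$ the usual basis built from spherical coordinates is standard after suitable changes of sign.

\begin{theorem}\label{TNodes}
Let $p\geq2$ and let the basis be standard. There is a pseudo-positive measure on $B_1$ which has no $(p,p)$-cubature supported in $B_1$.
\end{theorem}

It is enough to work in the plane with \emph{even} measures, those invariant under $\varphi\mapsto-\varphi$. Indeed, an even pseudo-positive planar measure $\mu$ remains pseudo-positive in $\mathbb{R}^d$. Given a cubature $\nu$ for it in $\mathbb{R}^d$, replace each point $r\theta$ by the harmonic measure of $r(\theta_1+i\theta_2)$ on the circle of radius $r$, and take the even part of the result. This does not increase the norm. The cosine components obtained are positive multiples of the components of $\nu$ belonging to $\operatorname{Re}(x_1+ix_2)^k$. So we get an even planar cubature for $\mu$ with no more nodes, which is pseudo-positive if $\nu$ is.

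For an even planar measure write $\widehat\nu(k,E)=\int_{|x|\in E}e^{-ik\varphi}d\nu$, where $E\subset(0,\infty)$. For $k\geq1$ this is $\sqrt\pi$ times the normalized cosine component, and the sine components vanish. We shall use two classical theorems.

\begin{itemize}
\item (Wiener and Pitt; see \cite{Gr} or \cite[Section 5.3]{Ru}.) There is a non-invertible $\zeta_0\in M(\mathbb{T})$ with $\inf_k|\widehat{\zeta_0}(k)|>0$.
\item (McGehee, Pigno and Smith \cite{MPS}.) There is $c>0$ such that
\[
\Big\|\sum_{v=1}^Nb_ve^{in_v\varphi}\Big\|_{L^1(\mathbb{T})}\geq c\sum_{v=1}^N\frac{|b_v|}{v}
\]
for all integers $n_1>\dots>n_N$ and all complex $b_v$.
\end{itemize}

Define $\zeta$ by $\widehat\zeta(k)=C|\widehat{\zeta_0}(k)\widehat{\zeta_0}(-k)|^2$, with $C$ so large that $\widehat\zeta\geq1$. This measure is real and even, and it is a multiple of $\zeta_0$ in $M(\mathbb{T})$. Hence there is a multiplicative linear functional $\Phi$ on $M(\mathbb{T})$ with
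\[
\|\Phi\|=\Phi(\delta_0)=1,\qquad\Phi(\zeta)=0.
\]
The idea is to make signed data pseudo-positive by adding a multiple of $\zeta$, and afterwards to remove $\zeta$ by means of $\Phi$.

Let $\mathcal{C}$ be the cone of even pseudo-positive measures on $B_1$ whose variation vanishes on the unit circle. It is complete in the norm. Let $\mathcal{C}_A$ consist of those members which have an even $(p,p)$-cubature on $B_1$ of norm at most $A$. On a compact metric space, a weak$^*$ limit of a bounded sequence of measures supported in at most $p$ points is again supported in at most $p$ points. Hence $\mathcal{C}_A$ is closed. By Baire's theorem it suffices to show that no $\mathcal{C}_A$ has an interior point in $\mathcal{C}$.

\begin{proposition}\label{PTransfer}
If some $\mathcal{C}_A$ has an interior point, then there is a constant $B_0$ with the following property. For any finite family of numbers $u_\iota>0$ and real even measures $\alpha_\iota$ on $\mathbb{T}$ with densities, there are a countable set $U\subset[0,\infty)$ and measures $\beta_u\in M(\mathbb{T})$, $u\in U$, such that

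(i) $\sum_u\|\beta_u\|\leq B_0\sum_\iota\|\alpha_\iota\|$;

(ii) for each $j\geq1$, at most $p$ of the numbers $\widehat{\beta_u}(j)$ are non-zero;

(iii) $\sum_uu^ae^{-ju}\widehat{\beta_u}(j)=\sum_\iota u_\iota^ae^{-ju_\iota}\widehat{\alpha_\iota}(j)$ for $j\geq1$ and $0\leq a<p$.
\end{proposition}

\begin{proof}
There are $\mu_0\in\mathcal{C}$ and $\varepsilon>0$ such that $\mu_0+\mu\in\mathcal{C}_A$ whenever $\mu\in\mathcal{C}$ and $\|\mu\|\leq\varepsilon$. By homogeneity assume that $(1+\|\zeta\|)\sum\|\alpha_\iota\|=\varepsilon$. We must then achieve $\sum\|\beta_u\|\leq A$.

1. For an integer $M\geq1$ let $\alpha_\iota^M$ be the image of $\alpha_\iota$ under $\varphi\mapsto\varphi/M$, $|\varphi|<\pi$. Let $\zeta_M$ have mass $F(2\pi b/M)/M$ at the point $2\pi b/M$, $0\leq b<M$, where $F(\varphi)=\sum_{|k|<M}(1-|k|/M)\widehat\zeta(k)e^{ik\varphi}$. The Fej\'er kernel is non-negative and has mean $1$ over every translate of these $M$ points, so $\|\zeta_M\|\leq\|\zeta\|$. The transform $\widehat{\zeta_M}$ is $M$-periodic, and
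\[
\widehat{\zeta_M}(\gamma)=(1-\gamma/M)\widehat\zeta(\gamma)+(\gamma/M)\widehat\zeta(\gamma-M)\geq1\qquad(0\leq\gamma\leq M).
\]
Consequently
\[
\mu_M:=\sum_\iota\delta_{\exp(-u_\iota/M)}\otimes\big(\alpha_\iota^M+\|\alpha_\iota\|\zeta_M\big)
\]
lies in $\mathcal{C}$ and has norm at most $\varepsilon$. For fixed $j,\gamma\in\mathbb{Z}$ and $M\to\infty$ we have
\[
\widehat{\alpha_\iota^M}(Mj+\gamma)\to\widehat{\alpha_\iota}(j),\qquad\widehat{\zeta_M}(Mj+\gamma)\to\widehat\zeta(\gamma).
\]

2. Let $\nu_M$ be an even $(p,p)$-cubature on $B_1$ for $\mu_0+\mu_M$ with norm at most $A$. Discard its mass at the origin and map it to the compact space $[0,\infty]\times\mathbb{T}^2$ by
\[
re^{i\varphi}\mapsto(u,\varphi_1,\varphi_2)=(-M\log r,\ M\varphi,\ \varphi).
\]
Let $\lambda$ be the weak$^*$ limit of a subsequence of the images, so that $\|\lambda\|\leq A$. Let $\widehat\lambda(j,\gamma,\cdot)$ be its Fourier coefficients in $(\varphi_1,\varphi_2)$; they are measures on $[0,\infty]$. For $j\geq1$ the measure $\widehat\lambda(j,\gamma,\cdot)$ is a limit of images of $\widehat{\nu_M}(Mj+\gamma,\cdot)$, so it is supported in at most $p$ points. Let $U$ be the set of all finite points which occur in this way.

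Fix $j\geq1$, $\gamma\in\mathbb{Z}$ and $0\leq a<p$. For large $M$ the cubature $\nu_M$ is exact on $(M(1-r^2)/2)^ar^ke^{-ik\varphi}$ with $k=Mj+\gamma$. In the variable $u$ the radial factor tends to $u^ae^{-ju}$ uniformly on $[0,\infty]$. For each fixed $r<1$ it tends to $0$, so the contribution of $\mu_0$ disappears by dominated convergence. In the limit we obtain
\begin{equation}
\sum_{u\in U}u^ae^{-ju}\,\widehat\lambda(j,\gamma,\{u\})=\sum_\iota u_\iota^ae^{-ju_\iota}\big(\widehat{\alpha_\iota}(j)+\|\alpha_\iota\|\widehat\zeta(\gamma)\big). \label{limit}
\end{equation}

3. Let $\lambda_u$ be the restriction of $\lambda$ to $\{u\}\times\mathbb{T}^2$. For $j\in\mathbb{Z}$ let $\lambda_{u,j}\in M(\mathbb{T})$ be the projection of $e^{-ij\varphi_1}\lambda_u$ to the variable $\varphi_2$, so that $\widehat{\lambda_{u,j}}(\gamma)=\widehat\lambda(j,\gamma,\{u\})$. For finite sums we have
\[
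\Big|\sum_jc_j\Phi(\lambda_{u,j})\Big|\leq\Big\|\sum_jc_je^{-ij\varphi}\Big\|_\infty\|\lambda_u\|.
\]
By the Riesz theorem there is $\beta_u$ with $\widehat{\beta_u}(j)=\Phi(\lambda_{u,j})$ and $\|\beta_u\|\leq\|\lambda_u\|$. This gives (i).

For $j\geq1$ and distinct $u_0,\dots,u_p\in U$, the convolution $\lambda_{u_0,j}*\dots*\lambda_{u_p,j}$ has zero Fourier transform. Applying $\Phi$ gives (ii). Finally, (\ref{limit}) for all $\gamma$ is the identity
\[
\sum_uu^ae^{-ju}\lambda_{u,j}=\sum_\iota u_\iota^ae^{-ju_\iota}\big(\widehat{\alpha_\iota}(j)\delta_0+\|\alpha_\iota\|\zeta\big)
\]
in $M(\mathbb{T})$, with a norm convergent series. Applying $\Phi$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TNodes}]
We show that the conclusion of Proposition \ref{PTransfer} is impossible. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $L\geq2$, $n_0\geq1$ and $J=2^{n_0}$. For $n_0\leq n\leq n_0+L$ and $1\leq v\leq p$ take $u_{n,v}=v2^{-n}$ and
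\[
\widehat{\alpha_{n,v}}(j)=\frac{(-1)^{p-v}}{(v-1)!\,(p-v)!}\,\big(\chi(\xi)-\chi(2\xi)\big)\,\xi^{1-p}e^{v\xi},\qquad\xi=|j|/2^n,
\]
with the value $0$ at $j=0$. By Lemma \ref{LMult} the norms $\|\alpha_{n,v}\|$ are bounded by a constant depending only on $p$. So (i) gives $\sum\|\beta_u\|\leq BL$, where $B\geq1$ is independent of $L$ and $J$. In (iii) the sum over $v$ is a divided difference at the points $1,\dots,p$, and the sum over $n$ telescopes. Thus for $J\leq j\leq2^LJ$
\[
\sum_uu^ae^{-ju}\widehat{\beta_u}(j)=
\begin{cases}
0,&0\leq a<p-1,\\
j^{1-p},&a=p-1.
\end{cases}
\]
By (ii) and Vandermonde's determinant, the set $U_j=\{u:\widehat{\beta_u}(j)\neq0\}$ then has exactly $p$ elements. Solving the system we find, for $u\in U_j$,
\begin{equation}
|\widehat{\beta_u}(j)|=\frac{e^{ju}}{\prod_{u'\in U_j\setminus\{u\}}|ju-ju'|}\geq\frac{e^{ju}}{v_j^{\,p-1}},\qquad v_j:=j\max U_j. \label{lower}
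\end{equation}
Taking $u=\max U_j$ gives $e^{v_j}v_j^{1-p}\leq BL$, and hence
\[
(BL)^{-1}\leq v_j\leq V:=p!\,BL.
\]

Now fix $L$ with $2^{L-2}>p!\,(BL)^2$, and put $U^*=\{\max U_j:J\leq j\leq2J\}$. Every $u\in U^*$ satisfies $u\geq(2JBL)^{-1}>V/(2^{L-1}J)$. Therefore $\widehat{\beta_u}(j)=0$ for $2^{L-1}J\leq j\leq2^LJ$.

For $u\in U^*$ consider the trigonometric polynomial with coefficients $\chi(|j|/(2^{L-1}J))\widehat{\beta_u}(j)$. By Lemma \ref{LMult} its $L^1$ norm is at most $C\|\beta_u\|$. Its highest frequencies are the elements of $E_u=\{j\in[J,2^{L-1}J]:u\in U_j\}$, and by (\ref{lower}) the corresponding coefficients have modulus at least $V^{1-p}$. The inequality of McGehee, Pigno and Smith gives $\|\beta_u\|\geq c'V^{1-p}\log(1+\#E_u)$ with an absolute $c'>0$. The sets $E_u$ cover the integers in $[J,2J]$, so
\[
BL\geq c'V^{1-p}\sum_{u\in U^*}\log(1+\#E_u)\geq c'V^{1-p}\log J.
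\]
This is false for large $J$.
\end{proof}

The proof shows more: the members of $\mathcal{C}$ which have a $(p,p)$-cubature on $B_1$ form a meagre set.

\section{The loss of pseudo-positivity}\label{SPos}

The cubature of Theorem \ref{TAll} need not be pseudo-positive when $\mu$ is. No other construction can avoid this, even if we only ask for exactness on biharmonic polynomials.

\begin{theorem}\label{TPos}
Let the basis be standard. There is a pseudo-positive probability measure on $B_1$ which has no pseudo-positive $(2,N)$-cubature for any $N$.
\end{theorem}

\begin{proof}
As in Section \ref{SNodes} we work with even measures in the plane.

1. Since the sum of the reciprocals of the primes diverges, there are finite sets $\Pi_1,\Pi_2,\dots$ of primes, each lying to the right of the preceding one, with
\[
\min\Pi_n>4^n+2,\qquad L_n:=\sum_{q\in\Pi_n}1/q\in[4^n,4^n+1].
\]
Let $\Pi$ be their union. For $q\in\Pi_n$ put $w_q=2^{-n}/(qL_n)$ and $r_q=1/2+1/q$. Let $\mu$ place the mass $w_q/q$ at each of the $q$ points $r_qe^{2\pi ib/q}$, for all $q\in\Pi$. Then $\|\mu\|=1$ and $\widehat\mu(k,\cdot)=\sum_{q\mid k}w_q\delta_{r_q}\geq0$.

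Suppose that $\nu$ is an even pseudo-positive $(2,N)$-cubature for $\mu$. Let $\lambda$ be the image of $|\nu|$ under $x\mapsto|x|$, and put $\tau_k=\widehat\nu(k,\cdot)$, so that $0\leq\tau_k\leq\lambda$. Put $F_q(k)=\tau_k(\{r_q\})$ and $c_q=\lambda(\{r_q\})$. Let $S_q$ be the set of $k\geq1$ whose least divisor in $\Pi$ is $q$.

2. We claim that $F_q(k)\to w_q$ as $k\to\infty$ in $S_q$. Write $y=r/r_q$. For $k\in S_q$ the outermost atom of $\widehat\mu(k,\cdot)$ is $r_q$, and the others are at a fixed distance from it. So by (\ref{exact}) there is $\vartheta<1$ with
\[
\int y^kd\tau_k=w_q+O(\vartheta^k),\qquad\int y^k(y^2-1)\,d\tau_k=O(\vartheta^k).
\]
Dominated convergence with respect to $\lambda$ gives $\int_{y<1}y^kd\tau_k\to0$ and $k\int_{y<1}y^k(1-y^2)\,d\tau_k\to0$. The second equation now yields $k\int_{y>1}y^k(y^2-1)\,d\tau_k\to0$. Since $\tau_k\geq0$,
\[
\int_{y>1}y^kd\tau_k\leq e\,\lambda\{1<y\leq1+1/k\}+k\int_{y>1}y^k(y^2-1)\,d\tau_k\to0.
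\]
The first equation proves the claim. In particular $c_q\geq w_q>0$.

3. Fix $n$ and let $D$ be the product of the primes in $\Pi_1\cup\dots\cup\Pi_n$. For $q\in\Pi_n$ and $a\in\mathbb{Z}/D\mathbb{Z}$ let $\overline F_q(a)$ be the Ces\`aro mean of $F_q$ along the positive integers congruent to $a$. Then
\[
\overline F_q(a)=\sum_{b=0}^{D-1}\nu\big(\{r_qe^{2\pi ib/D}\}\big)\,e^{-2\pi iab/D}.
\]
This is a combination of characters whose coefficients have total modulus at most $c_q$. Moreover $\overline F_q\geq0$, and by step 2 we have $\overline F_q=w_q$ on the residue classes which make up $S_q$. Since $F_q\leq c_q$ and $\tau_k$ has at most $N$ atoms,
\begin{equation}
\sum_{q\in\Pi_n}\overline F_q(a)/c_q\leq N. \label{count}
\end{equation}

Choose $a$ at random, congruent to $1$ modulo the primes of the earlier blocks, and uniform and independent modulo the primes in $\Pi_n$. Compare the expectations of a character under the two conditions $q\mid a$ and $a\in S_q$. They agree if the character is trivial modulo every $q'\in\Pi_n$ with $q'<q$. Otherwise the first is $0$, and the second has modulus at most $1/(q'-1)\leq1/L_n$ for some such $q'$. Hence
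\[
\mathbb{E}\,\overline F_q\geq\frac1q\,\mathbb{E}\big[\,\overline F_q\ \big|\ q\text{ divides }a\,\big]\geq\frac1q\Big(w_q-\frac{c_q}{L_n}\Big).
\]
Take expectations in (\ref{count}). The Cauchy--Schwarz inequality and $\sum c_q\leq\|\nu\|$ give
\[
N+1\geq\frac{2^{-n}}{L_n}\sum_{q\in\Pi_n}\frac1{q^2c_q}\geq\frac{2^{-n}L_n}{\|\nu\|}\geq\frac{2^n}{\|\nu\|},
\]
which is false for large $n$.
\end{proof}

\section{Examples}\label{SEx}

In this section $d\mu=w\,dx$ on $B_1$, so that $d\widetilde\mu_{k,l}=w_{k,l}(r)r^{d-1}dr$, where $w_{k,l}$ are the Laplace--Fourier coefficients of $w$.

\begin{example}
Let $d=2$ and $w=-\log|2\sin(\varphi/2)|=\sum_{k\geq1}k^{-1}\cos k\varphi$. Then $\|\widetilde\mu_{k,1}\|=\sqrt\pi/(2k)$, so (\ref{summ}) fails. But $Q_k(\widetilde\mu_{k,1})\leq\sqrt\pi/k^2$, so Gau\ss--Jacobi measures of all orders exist.
\end{example}

\begin{example}
Let $w_{k,l}\geq0$, and let $\|\cdot\|_2$ be the norm of $L^2(r^{d-1}dr)$. The Cauchy--Schwarz inequality gives $Q_k(\widetilde\mu_{k,l})\leq k^{-1/2}\|w_{k,l}\|_2$. Since $a_k=O(k^{d-2})$, Theorem \ref{TGauss} applies whenever $\sum k^{2\alpha}\|w_{k,l}\|_2^2<\infty$ for some $\alpha>(d-2)/2$. The same argument needs $\alpha>(d-1)/2$ to give (\ref{summ}). In the plane, any positive amount of angular smoothness is now enough.
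\end{example}

\begin{example}\label{EPoisson}
Let $d=2$ and let $w=1+2\sum_{k\geq1}r^k\cos k\varphi$ be the Poisson kernel. It is noted in \cite{KR05} that $w$ violates (\ref{summ}). In fact it has no Gau\ss--Jacobi measure of any order.

To see this, note that in the variable $t=r^2$ the component $\mu_{k,1}$ is $\sqrt\pi\,t^kdt$. Each of its $s$ nodes increases strictly with $k$, by Markov's monotonicity theorem \cite[Theorem 6.21.1]{Sz}. So a given radius is a node for at most $s$ values of $k$. A $(2s,s)$-cubature $\sigma$ would satisfy $\widetilde\sigma_{k,1}(\{r\})\leq|\sigma|(r\mathbb{S}^1)$, and hence
\[
s\|\sigma\|\geq\sum_{k\geq1}\|\widetilde\sigma_{k,1}\|\geq\sum_{k\geq1}\|\mu_{k,1}\|=\sum_{k\geq1}\frac{\sqrt\pi}{k+1}=\infty.
\]
\end{example}

\section{Concluding Remarks}\label{SFinal}

For the standard basis, Theorems \ref{TAll} and \ref{TNodes} identify $2s+1$ as the least number of nodes which gives exactness for $\Delta^{2s}$ for all measures on a ball. The number stays the same if only pseudo-positive measures are admitted. The $s$ nodes and the pseudo-positivity of the Gau\ss--Jacobi measure are thus benefits of an additional hypothesis, and (\ref{conc}) is enough to secure both.

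Three points remain open. We have not tried to optimize the exponent $6d+8$, and we do not know whether a bound independent of $p$, and with it convergence for all continuous functions, can be had with $O(p)$ nodes. For $d\geq3$, Theorem \ref{TConverse} is proved only for square integrable densities. Finally, Theorems \ref{TGauss}, \ref{TConverse} and \ref{TAll} hold for every orthonormal basis, whereas we have proved Theorems \ref{TNodes} and \ref{TPos} only for standard ones.

\end{document}
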